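\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\D}{\mathcal D}
\renewcommand{\P}{\mathcal P}
\renewcommand{\H}{\mathcal H}
\newcommand{\Ga}{\mathcal N}
\newcommand{\W}{\mathcal W_2}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\title{Accelerated entropy decay for idealized Hamiltonian Monte Carlo, up to the first resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Hamiltonian Monte Carlo with exact flow, fixed integration time $t$ and partial velocity refreshment of friction $\gamma$. The target satisfies a log-Sobolev inequality with constant $m$, and its potential satisfies $-K\leqslant\na^2U\leqslant L$. We prove that the relative entropy decays at a rate of order $m\gamma/(m+K+\gamma^2)$ in the whole range $t\sqrt L<\pi$, which cannot be enlarged. For log-concave targets this rate has the optimal order for every friction, and it gives the square-root acceleration. The constant is universal when $t\sqrt L\leqslant 3/2$. For longer times it depends on $t\sqrt L$ and on either the dimension or the Lipschitz constant of the Hessian. The proof combines a proximal transport corrector with an inequality that bounds the entropy of the velocity along a Hamiltonian trajectory by its two endpoint values.
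\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\rho_*\propto e^{-U}$ be a probability measure on $\R^d$, let $\Ga$ be the standard Gaussian law on $\R^d$, and set $\mu=\rho_*\otimes\Ga$. Write $\Phi_s(x,v)=(x_s,v_s)$ for the flow of
\[\dot x_s=v_s,\qquad \dot v_s=-\na U(x_s).\]
Fix $t>0$ and $\eta\in[0,1)$. One step of the idealized Hamiltonian Monte Carlo (HMC) chain replaces $v$ by $\eta v+\sqrt{1-\eta^2}\,\xi$, with an independent $\xi\sim\Ga$, and then applies $\Phi_t$. If $\D$ is the Markov kernel of the refreshment and $\H_s$ that of $\Phi_s$, the chain has kernel $\P=\D\H_t$ and preserves $\mu$. We call
\[\gamma=(1-\eta)/t\]
the friction. Classical HMC is the case $\eta=0$, and the kinetic Langevin diffusion is the limit $t\to0$ at fixed $\gamma$.

Suppose that $|\na^2U|\leqslant L$ and that $\rho_*$ satisfies a log-Sobolev inequality with constant $m$. Monmarch\'e \cite[Theorem 1]{M} proved that, if $t\sqrt L\leqslant1/4$, then the entropy plus a Fisher information term decays along the chain, at a rate per unit time of order
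\begin{equation}\label{eq:old}
\frac{m\gamma}{L+\gamma^2}\,.
\end{equation}
This is at best $m/\sqrt L$. As pointed out in \cite{M}, Gaussian targets behave better in two respects: the rate $\sqrt m$ can be reached \cite{GLMM}, and $t\sqrt L<\pi$ is enough for convergence. For a general convex $U$, the rate $\sqrt m$ was known only in continuous time and in $L^2$ \cite{CLW,LW}.

Acceleration in entropy has been understood recently. Lu \cite{Lu} obtained the rate $\sqrt m$ for the Langevin diffusion with convex $U$, using a corrector built from the Brenier map to $\rho_*$; see also \cite{LiLu}. Monmarch\'e and Wang \cite{MW} and Mitra, Srinivasan, Wang and Wibisono \cite{MSWW} treated HMC with full refreshments at random times, of typical length $1/\sqrt m$. They allow $\na^2U\geqslant-K$, provided $K<m$. Bou-Rabee \cite{BR} adapted Lu's method to the OBABO splitting scheme, for strongly convex $U$ with Lipschitz Hessian, up to a discretization bias. None of these works covers the chain $\P$. Its entropy is dissipated only at the times $nt$, whereas Lu's corrector requires a control of the velocity at all times.

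We supply this control, and improve on the results above as follows.
\begin{itemize}
\item In \eqref{eq:old}, $L$ is replaced by $m+K$. To our knowledge, this is the first proof of acceleration for $\P$ on general log-concave targets.
\item No relation between $K$ and $m$ is required, so multimodal targets are covered.
\item All integration times with $t\sqrt L<\pi$ are allowed.
\item The estimate concerns the entropy itself, with no Fisher information term.
\end{itemize}

The results are stated in Section~\ref{sec:results}. Section~\ref{sec:ham} contains two lemmas on the flow, and Section~\ref{sec:proofs} the proofs of the upper bounds. Section~\ref{sec:examples} treats Gaussian and double-well targets, which give lower bounds, and the Langevin limit.

\subsubsection*{Notations}

For a matrix, $|\cdot|$ is the operator norm and $\|\cdot\|_F$ the Frobenius norm. The image of a law $\lambda$ by a map $T$ is $T_\#\lambda$, and $\W$ is the quadratic Wasserstein distance. Laws are identified with their Lebesgue densities. The letter $\pi$ always denotes the number $3.14\ldots$

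\subsection{Relative entropy and log-Sobolev inequality}

Let $\Ent(\sigma|\rho_*)=\int\ln(\sigma/\rho_*)\,\dd\sigma$ and $\mathcal I(\sigma|\rho_*)=\int|\na\ln(\sigma/\rho_*)|^2\dd\sigma$. We say that $\rho_*$ satisfies LSI$(m)$ if
\[\Ent(\sigma|\rho_*)\leqslant\frac1{2m}\mathcal I(\sigma|\rho_*)\qquad\text{for all }\sigma.\]
Laws of finite entropy then have finite second moments. A law $\nu(\dd x\,\dd v)=\rho(\dd x)\nu_x(\dd v)$ on $\R^{2d}$ satisfies
\[\Ent(\nu|\mu)=E(\nu)+D(\nu),\qquad E(\nu)=\Ent(\rho|\rho_*),\qquad D(\nu)=\int\Ent(\nu_x|\Ga)\,\rho(\dd x).\]
We call $D(\nu)$ the velocity entropy. The flow preserves $\Ent(\nu|\mu)$. The refreshment preserves $\rho$, and the Gaussian log-Sobolev inequality gives
\begin{equation}\label{eq:OU}
D(\nu\D)\leqslant\eta^2D(\nu).
\end{equation}
Let $u(x)$ and $\Sigma(x)$ be the mean and covariance of $\nu_x$. Gaussian laws minimize $\Ent(\cdot|\Ga)$ at given mean and covariance, so
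\begin{equation}\label{eq:moments}
\int|u|^2\dd\rho\ \leqslant\ \int\big(|u|^2+\tr\Sigma-d-\ln\det\Sigma\big)\dd\rho\ \leqslant\ 2D(\nu).
\end{equation}

We use three classical facts \cite{V,AGS,OV}. Here $\na^2U\geqslant-K$, and $\rho,\sigma$ have finite entropy and finite second moments.
\begin{itemize}
\item[(F1)] There is a $\rho$-a.e.\ unique gradient of a convex function, $T=\na\varphi$, with $T_\#\rho=\sigma$. It is optimal for $\W$, and $|x|^2/2-\varphi$ is a Kantorovich potential. The a.e.\ derivative $\na T$ is dominated by the distributional Hessian of $\varphi$, and $\rho=\sigma(T)\det\na T$ holds $\rho$-a.e.
\item[(F2)] Along the $\W$-geodesic $(\sigma_r)_{r\in[0,1]}$ from $\rho$ to $\sigma$,
\[\Ent(\sigma_r|\rho_*)\leqslant(1-r)\Ent(\rho|\rho_*)+r\,\Ent(\sigma|\rho_*)+\tfrac K2r(1-r)\W^2(\rho,\sigma).\]
\item[(F3)] The law $\sigma_r$ of the overdamped Langevin diffusion started from $\rho$ satisfies $\frac{\dd}{\dd r}\Ent(\sigma_r|\rho_*)=-\mathcal I(\sigma_r|\rho_*)$ and $\W(\rho,\sigma_r)\leqslant\int_0^r\mathcal I(\sigma_{r'}|\rho_*)^{1/2}\dd r'$.
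\end{itemize}

\subsection{Main assumption and rescaling}

\begin{assumption}\label{hyp:main}
The potential $U$ is $\mathcal C^2$ and $-K\leqslant\na^2U\leqslant L$, with $0\leqslant K\leqslant L$. The target $\rho_*$ satisfies LSI$(m)$ for some $m>0$. Finally, $t\sqrt L<\pi$.
\end{assumption}

This implies $m\leqslant L$, by the Poincar\'e and Cram\'er--Rao inequalities. One of our bounds uses the following condition, which is Assumption 2 of \cite{M}.

\begin{assumption}\label{hyp:Frob}
For all $x,x'\in\R^d$, $\|\na^2U(x)-\na^2U(x')\|_F\leqslant L_H|x-x'|$.
\end{assumption}

The change of variables $(x,v)\mapsto(x/t,v)$ preserves relative entropies. It transforms $(t,m,K,L,L_H)$ into $(1,t^2m,t^2K,t^2L,t^3L_H)$. We may thus take $t=1$ when convenient.

\section{Main results}\label{sec:results}

Let $M\in[1,\infty]$ be the smallest constant, at least $1$, such that
\begin{equation}\label{eq:obs}
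D(\nu\H_s)\leqslant M\big(D(\nu)+D(\nu\H_t)\big)
\end{equation}
for all $s\in[0,t]$ and all $\nu$ with $\Ent(\nu|\mu)<\infty$. It depends only on $U$ and $t$.

\subsection{Entropy decay}

\begin{theorem}\label{thm:decay}
Under Assumption~\ref{hyp:main}, $M$ is finite and obeys the bounds of Theorem~\ref{thm:obs}. For $\eta\in[0,1)$, set
\[t_*=\frac{8\gamma}{m}+\frac{16M(m+K)}{m\gamma}\,.\]
Then, for every law $\nu$ on $\R^{2d}$ and every $n\geqslant0$,
\[t\sum_{k\geqslant1}\Ent(\nu\P^k|\mu)\leqslant t_*\,\Ent(\nu|\mu),\qquad
\Ent(\nu\P^n|\mu)\leqslant3\exp\Big(-\frac{nt}{3t_*}\Big)\Ent(\nu|\mu).\]
\end{theorem}

The proof is in Section~\ref{sec:proofdecay}. We make two comments.
\begin{itemize}
\item The friction $\gamma=\sqrt{m+K}/5$ is always admissible, since $t\sqrt{m+K}<\pi\sqrt2<5$. It gives
\[t_*\leqslant82M\,\frac{\sqrt{m+K}}m\,.\]
For convex $U$ and $t=1/\sqrt L$, the constant $M$ is bounded by a universal one. The entropy is then multiplied by at most $\varepsilon$ after $O(\sqrt{L/m}\,\ln(3/\varepsilon))$ steps. The bound \eqref{eq:old} gives $L/m$ in place of $\sqrt{L/m}$, and this cannot be improved when $\eta=0$ \cite{CV}.
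\item The rate has the same form in $(m,K,\gamma)$ as the $L^2$ rate of the Langevin diffusion in \cite{CLW}.
\end{itemize}

\subsection{The velocity entropy between two refreshments}

\begin{theorem}\label{thm:obs}
Let Assumption~\ref{hyp:main} hold.
\begin{enumerate}
\item[(i)] There is a universal constant $C_0$ such that $M\leqslant C_0$ if $t\sqrt L\leqslant3/2$, and also if $K=0$ and $t\sqrt L\leqslant11/5$.
\end{enumerate}
Moreover, for each $\ell<\pi$ there is $C_\ell$, depending only on $\ell$, such that if $t\sqrt L\leqslant\ell$ then
\begin{enumerate}
\item[(ii)] $M\leqslant C_\ell(1+t^6L_H^2)$ under Assumption~\ref{hyp:Frob};
\item[(iii)] $M\leqslant C_\ell^{\,d}$ with no further assumption.
\end{enumerate}
\end{theorem}

This is proved in Sections~\ref{sec:short} and~\ref{sec:long}.
\begin{itemize}
\item For free transport, Bou-Rabee \cite{BR} proved \eqref{eq:obs} with constant $1$, by strong subadditivity along a Brownian bridge. Theorem~\ref{thm:obs} extends that inequality to Hamiltonian flows, by different arguments.
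\item The constant must blow up at the threshold. For $U=L|x|^2/2$ and $t\sqrt L\geqslant\pi/2$, translates of $\mu$ show that $M\geqslant1/\sin^2(t\sqrt L)$.
\item We have not been able to remove both $d$ and $L_H$ outside the range of (i). Whether $M$ is bounded by a function of $t\sqrt L$ alone remains open.
\end{itemize}

\subsection{Full refreshment and lower bounds}

For classical HMC, every step contracts the entropy.

\begin{corollary}\label{cor:classical}
Under Assumption~\ref{hyp:main}, let $P$ be the kernel of the position when $\eta=0$. For every law $\rho$ on $\R^d$,
\[\Ent(\rho P|\rho_*)\leqslant\Big(1-\frac{mt^2}{44M(20+mt^2)}\Big)\Ent(\rho|\rho_*).\]
\end{corollary}

To discuss optimality, define
\[t_{\rm rel}=t\inf\big\{n:\ \Ent(\nu\P^n|\mu)\leqslant\tfrac1{10}\Ent(\nu|\mu)\text{ for all }\nu\big\}.\]
Theorem~\ref{thm:decay} gives $t_{\rm rel}\leqslant10t_*+t\leqslant11t_*$.

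\begin{proposition}\label{prop:lower}
Let $d=1$. There is a universal $c>0$ such that the following holds.
\begin{enumerate}
\item[(a)] For $U=mx^2/2$ and all $t,\eta$, we have $t_{\rm rel}\geqslant\frac16\big(\frac\gamma m+\frac1\gamma\big)$. If $t\sqrt m=\pi$, then $t_{\rm rel}=\infty$.
\item[(b)] Whenever $0<m\leqslant cK$, there is a target satisfying LSI$(m)$ and $|U''|\leqslant K$ for which $t_{\rm rel}\geqslant c\sqrt K/m$ for all $t,\eta$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:examples}. The resonance in (a), already noted in \cite{M}, shows that the condition $t\sqrt L<\pi$ is sharp. Up to the factor $M$, the time $t_*$ has the optimal order whenever $K\leqslant m+\gamma^2$, hence for every friction in the convex case. The optimized time $\sqrt{m+K}/m$ has the optimal order for every $K$. We do not claim optimality at a given friction when $m+\gamma^2\ll K$.

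\section{Some estimates on the Hamiltonian dynamics}\label{sec:ham}

Assumption~\ref{hyp:main} is in force until the end of Section~\ref{sec:proofs}.

\subsection{Jacobi fields}

Take $t=1$, so that $L<\pi^2$. Let $A_s(z)=\partial x_s/\partial x$ and $B_s(z)=\partial x_s/\partial v$ be the Jacobian matrices at $z=(x,v)$, and write $A=A_1$, $B=B_1$. Both $A_s$ and $B_s$ solve $\ddot J_s=-\na^2U(x_s)J_s$, with $A_0=\dot B_0=I$ and $\dot A_0=B_0=0$. By Gr\"onwall's lemma, the Jacobian of $\Phi_s$ is bounded by a universal constant for $|s|\leqslant1$.

\begin{lemma}\label{lem:Jacobi}
Let $t=1$.
\begin{enumerate}
\item[(a)] We have $|B^{-1}|\leqslant\sqrt L/\sin\sqrt L$. For each $x$, the map $v\mapsto x_1$ is a $\mathcal C^1$ diffeomorphism of $\R^d$.
\item[(b)] Under the conditions of Theorem~\ref{thm:obs}(i), there is a constant $\alpha\in(0,1]$ such that $|A(z)-\alpha B(z)|\leqslant0.98$ for all $z$.
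\item[(c)] Under Assumption~\ref{hyp:Frob}, $\|B(z)-B(z')\|_F\leqslant CL_H|z-z'|$ with a universal $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is Rauch's comparison argument. For $|e|=1$, the function $r(s)=|B_se|$ satisfies $r(s)\sim s$ near $0$, and $r''\geqslant-Lr$ while $r>0$. Hence $r'\sin(\sqrt Ls)-\sqrt Lr\cos(\sqrt Ls)$ is nondecreasing from $0$, and $r(s)/\sin(\sqrt Ls)$ is nondecreasing. Thus $r(s)\geqslant\sin(\sqrt Ls)/\sqrt L>0$ on $(0,1]$. The second claim follows from Hadamard's global inversion theorem.

(b) After increasing $K$ and $L$, we may assume that $(K,L)$ is $(9/4,9/4)$ or $(0,121/25)$. Set $\omega^2=(L-K)/2$ and $b=(L+K)/2$. Then $\omega<\pi/2$ and $|\na^2U-\omega^2I|\leqslant b$. Take $\alpha=\omega\cot\omega$; formulas at $\omega=0$ are understood by continuity. The matrix $J_s=A_s-\alpha B_s$ satisfies
\[J_s=\frac{\sin(\omega(1-s))}{\sin\omega}\,I+\int_0^s\frac{\sin(\omega(s-r))}\omega\big(\omega^2I-\na^2U(x_r)\big)J_r\,\dd r.\]
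Both trigonometric factors are nonnegative. By iteration, $|J_s|\leqslant g(s)$, where $g$ solves the scalar equation obtained by replacing $\omega^2I-\na^2U$ by $b$. This means $g''=Kg$, $g(0)=1$ and $g'(0)=-\alpha$. In the first case $g(1)=\cosh\frac32-\frac23\sinh\frac32<0.94$. In the second, $g(1)=1-\alpha<0.98$.

(c) The difference $\Delta_s=B_s(z)-B_s(z')$ has zero initial data. It satisfies $\|\ddot\Delta_s\|_F\leqslant L\|\Delta_s\|_F+CL_H|z-z'|$, and Gr\"onwall's lemma applies.
\end{proof}

\subsection{The Wasserstein distance along the flow}

Fix $\nu$ with $H:=\Ent(\nu|\mu)<\infty$. For $s\in\R$, let $\rho_s$ be the position marginal of $\nu\H_s$, and set $E_s=E(\nu\H_s)$ and $D_s=D(\nu\H_s)=H-E_s$. The function $s\mapsto E_s$ is bounded and lower semicontinuous.

We will use a form of Schwarz's concavity criterion. Let $f$ be continuous, and let $F$ be locally bounded and upper semicontinuous. Then $f''\leqslant F$ as distributions if and only if, for every $s$,
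\begin{equation}\label{eq:Schwarz}
\limsup_{\varepsilon\to0}\frac{f(s+\varepsilon)+f(s-\varepsilon)-2f(s)}{\varepsilon^2}\leqslant F(s).
\end{equation}
For continuous $F$ this is the classical statement, and in general one approximates $F$ from above.

For $\sigma=\rho_*$, the next lemma is a form of the central computation of \cite{Lu,MSWW}. We need it for arbitrary $\sigma$ and without regularity assumptions, so we include a proof.

\begin{lemma}\label{lem:W2}
If $\Ent(\sigma|\rho_*)<\infty$, then $a(s)=\frac12\W^2(\rho_s,\sigma)$ satisfies
\begin{equation}\label{eq:a}
a''\leqslant2D_s-E_s+\Ent(\sigma|\rho_*)+Ka
\end{equation}
in the sense of distributions on $\R$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $U$ is smooth, and that $\dd\nu/\dd\mu$ is smooth, positive and constant outside a compact set. The flow preserves these properties, locally uniformly in time. Fix $s$, write $\rho=\rho_s$, and let $u,\Sigma$ be the conditional mean and covariance of the velocity under $\nu\H_s$. Outside a compact set, $u=0$, $\Sigma=I$ and $\rho\propto\rho_*$. The first two moments of the Liouville equation give
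\[\partial_s\rho=-\dv(\rho u),\qquad\partial_s^2\rho=\dv\dv(\rho\,u\otimes u)+\dv j,\qquad j:=\dv(\rho\Sigma)+\rho\na U,\]
and $j$ has compact support. Let $\tilde\rho_\varepsilon=(\mathrm{id}+\varepsilon u)_\#\rho$. By Taylor's formula,
\begin{equation}\label{eq:Taylor}
\rho_{s+\varepsilon}-\tilde\rho_\varepsilon=\tfrac12\varepsilon^2\dv j+O(\varepsilon^3)
\end{equation}
uniformly on $\R^d$, and this difference is supported in a fixed compact set.

Let $\na\varphi_\varepsilon$ be the Brenier map from $\rho_{s+\varepsilon}$ to $\sigma$, with $\varphi_\varepsilon(0)=0$. Set $\psi_\varepsilon=|x|^2/2-\varphi_\varepsilon$ and $T=\na\varphi_0$. The gradients $\na\varphi_\varepsilon$ are bounded in $L^2(\rho_*)$, so the convex functions $\varphi_\varepsilon$ are locally equi-Lipschitz. The gradient of any limit point sends $\rho$ to $\sigma$. By uniqueness in (F1), $\psi_\varepsilon\to\psi_0$ locally uniformly.

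Kantorovich duality, followed by the coupling $(x+\varepsilon u(x),T(x))$, gives
\[a(s+\varepsilon)\leqslant\tfrac12\W^2(\tilde\rho_\varepsilon,\sigma)+\int\psi_\varepsilon(\rho_{s+\varepsilon}-\tilde\rho_\varepsilon)
\leqslant\tfrac12\int|x+\varepsilon u-T|^2\dd\rho+\int\psi_\varepsilon(\rho_{s+\varepsilon}-\tilde\rho_\varepsilon).\]
Add the inequalities for $\pm\varepsilon$ and use \eqref{eq:Taylor}. The upper limit in \eqref{eq:Schwarz}, for $f=a$, is at most
\[\int|u|^2\dd\rho-\int(x-T)\cdot j\,\dd x.\]
In the last integral, insert a nonnegative smooth cutoff equal to $1$ on the support of $j$. Integrate by parts in the term containing $\dv(\rho\Sigma)$, use (F1) to drop the singular part of the Hessian of $\varphi_0$, and let the cutoff increase to $1$. The upper limit is then at most
\begin{equation}\label{eq:second}
\int\Big(|u|^2+\tr\Sigma-\tr(\Sigma\na T)-(x-T)\cdot\na U\Big)\dd\rho.
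\end{equation}
Now
\[\tr(\Sigma\na T)\geqslant d+\ln\det\Sigma+\ln\det\na T,\qquad
(x-T)\cdot\na U\geqslant U-U(T)-\tfrac K2|x-T|^2.\]
By the Monge--Amp\`ere equation in (F1),
\[\int\big(\ln\det\na T+U-U(T)\big)\dd\rho=E_s-\Ent(\sigma|\rho_*).\]
With \eqref{eq:moments}, this bounds \eqref{eq:second} by the right-hand side of \eqref{eq:a}.

\emph{Step 2.} In general, let $U^n$ be mollifications of $U$ by even kernels. They obey the same Hessian bounds, and $U^n-U$ and its gradient tend to $0$ uniformly. Let $\mu^n$ be the corresponding equilibria. Truncate $\dd\nu/\dd\mu$ between two positive constants, approximate the result boundedly and a.e.\ by densities as in Step 1, and normalize. Dominated convergence and a diagonal extraction give laws $\nu^n$ as in Step 1 with $\W(\nu^n,\nu)\to0$ and $\Ent(\nu^n|\mu^n)\to H$.

By Gr\"onwall's lemma, $\W(\rho_s^n,\rho_s)\to0$ locally uniformly in $s$. Hence $a^n\to a$ locally uniformly, and $\liminf E_s^n\geqslant E_s$. Since $2D_s-E_s=2H-3E_s$, Fatou's lemma carries \eqref{eq:a} to the limit.
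\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The proximal corrector}

For $\tau>0$ and $\rho$ of finite entropy, consider the Moreau envelope and its gap,
\[\mathcal E_\tau(\rho)=\min_\sigma\Big\{\Ent(\sigma|\rho_*)+\frac{\W^2(\rho,\sigma)}{2\tau}\Big\},\qquad
G_\tau(\rho)=\Ent(\rho|\rho_*)-\mathcal E_\tau(\rho)\geqslant0.\]
The minimizer $\sigma_\tau(\rho)$ is one step of the scheme of Jordan, Kinderlehrer and Otto \cite{JKO}. It exists by weak compactness of entropy sublevel sets, and is unique by strict convexity. Let $T$ be the Brenier map from $\rho$ to $\sigma_\tau(\rho)$. For $\nu$ with position marginal $\rho$, define
\[\mathcal C_\tau(\nu)=\int(x-T(x))\cdot v\;\nu(\dd x\,\dd v).\]
Formally, $\tau=\infty$ gives Lu's corrector \cite{Lu}. A finite $\tau$ plays the role of the resolvent in the $L^2$ corrector of \cite{DMS}, and it is what removes the condition $K<m$. From the definition and \eqref{eq:moments},
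\begin{equation}\label{eq:C}
\mathcal C_\tau(\nu\D)=\eta\,\mathcal C_\tau(\nu),\qquad
|\mathcal C_\tau(\nu)|\leqslant\W(\rho,\sigma_\tau(\rho))\sqrt{2D(\nu)}\leqslant\sqrt\tau\,\Ent(\nu|\mu).
\end{equation}
The last inequality uses $\W^2(\rho,\sigma_\tau(\rho))\leqslant2\tau E(\nu)$.

\begin{lemma}\label{lem:envelope}
For all $\tau>0$,
\begin{equation}\label{eq:gap}
G_\tau(\rho)\geqslant\frac{m\tau}{1+m\tau}\Ent(\rho|\rho_*).
\end{equation}
If $K\tau\leqslant1/2$ and $0<\tau'\leqslant\tau$, then
\begin{equation}\label{eq:scales}
\W^2(\rho,\sigma_\tau(\rho))\leqslant4\tau G_\tau(\rho),\qquad G_\tau(\rho)\leqslant\frac{2\tau}{\tau'}\,G_{\tau'}(\rho).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:gap} we follow Otto and Villani \cite{OV}. Let $\sigma_r$ be as in (F3), and $e_r=\Ent(\sigma_r|\rho_*)$. The log-Sobolev inequality gives $e_r\to0$ and
\[\W(\rho,\sigma_r)\leqslant\int_0^r\frac{-e'}{\sqrt{2me}}=\sqrt{2/m}\,(\sqrt{e_0}-\sqrt{e_r}).\]
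Choosing $r$ with $\sqrt{e_r}=\sqrt{e_0}/(1+m\tau)$ yields $\mathcal E_\tau(\rho)\leqslant e_0/(1+m\tau)$.

Next, let $W=\W(\rho,\sigma_\tau(\rho))$. Test $\mathcal E_{\tau'}(\rho)$ on the geodesic from $\rho$ to $\sigma_\tau(\rho)$. By (F2), for $r\in[0,1]$,
\[G_{\tau'}(\rho)\geqslant rG_\tau(\rho)+rW^2\Big(\frac1{2\tau}-\frac{K(1-r)}2-\frac r{2\tau'}\Big).\]
For the first inequality of \eqref{eq:scales}, take $\tau'=\tau$, divide by $1-r$ and let $r\to1$. For the second, take $r=\tau'/(2\tau)$, for which the bracket is nonnegative.
\end{proof}

\begin{proposition}\label{prop:flight}
Let $K\tau\leqslant1$ and $\Ent(\nu|\mu)<\infty$. The function $w(s)=\tau\mathcal E_\tau(\rho_s)$ is semiconcave, and
\begin{equation}\label{eq:flight}
w''\leqslant2D_s-G_\tau(\rho_s),\qquad w'(s^+)\leqslant\mathcal C_\tau(\nu\H_s)\leqslant w'(s^-).
\end{equation}
The first inequality holds in the sense of distributions, and the second for every $s$.
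\end{proposition}

\begin{proof}
The map $\rho\mapsto\sqrt{2\tau\mathcal E_\tau(\rho)}$ is $1$-Lipschitz for $\W$, so $w$ is continuous. Hence $F(s):=2D_s-G_\tau(\rho_s)=2H-3E_s+w(s)/\tau$ is bounded and upper semicontinuous.

Fix $s$, let $\sigma=\sigma_\tau(\rho_s)$, and let $a$ be as in Lemma~\ref{lem:W2}. Then $w\leqslant a+\tau\Ent(\sigma|\rho_*)$ on $\R$, with equality at $s$. By that lemma, the upper limit in \eqref{eq:Schwarz} for $f=w$ is at most
\[2D_s-E_s+\Ent(\sigma|\rho_*)+Ka(s)\leqslant2D_s-E_s+\mathcal E_\tau(\rho_s)=F(s).\]
This proves the first inequality, and the semiconcavity. Finally, coupling $x_{s+\varepsilon}$ with $T(x_s)$ gives $w(s+\varepsilon)\leqslant w(s)+\varepsilon\,\mathcal C_\tau(\nu\H_s)+O(\varepsilon^2)$ for both signs of $\varepsilon$.
\end{proof}

One consequence will be used twice. Take $\tau=t^2/20$, so that $K\tau\leqslant1/2$, and set
\[Y_s=H-w(s)/\tau=D_s+G_\tau(\rho_s).\]
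By \eqref{eq:C}, \eqref{eq:scales} and \eqref{eq:flight}, for almost every $s$,
\begin{equation}\label{eq:wprime}
|w'(s)|\leqslant\sqrt{8\tau\,G_\tau(\rho_s)D_s}\leqslant\sqrt{2\tau}\,Y_s.
\end{equation}
Hence $|Y'|\leqslant\sqrt{40}\,Y/t$. Since $D_s\leqslant Y_s$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:Gronwall}
D_s\leqslant e^7\big(D_0+G_{t^2/20}(\rho_0)\big),\qquad s\in[0,t].
\end{equation}

\subsection{Entropy decay}\label{sec:proofdecay}

The finiteness of $M$ is proved in Sections~\ref{sec:short} and~\ref{sec:long}, which do not use the present section.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
We may assume $\Ent(\nu|\mu)<\infty$. Set $\nu_k=\nu\P^k$, $H_k=\Ent(\nu_k|\mu)$ and $d_k=D(\nu_k)$. By \eqref{eq:OU}, $H_k-H_{k+1}\geqslant(1-\eta^2)d_k$. Therefore
\begin{equation}\label{eq:diss}
t\sum_{k\geqslant0}(\eta^2d_k+d_{k+1})\leqslant t\,\frac{1+\eta^2}{1-\eta^2}H_0\leqslant\frac{H_0}\gamma\,.
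\end{equation}
Take $\tau=1/(m+K)$ and $\delta=m\tau/(1+m\tau)=m/(2m+K)$. For a law $\nu'$ with position marginal $\rho'$, define
\[\mathcal L(\nu')=\eta\,\mathcal C_\tau(\nu')+\gamma\tau\,\mathcal E_\tau(\rho').\]

Apply Proposition~\ref{prop:flight} to $\nu_k\D$, whose entropy is $H_{k+1}$. On $[0,t]$, the bounds \eqref{eq:gap}, \eqref{eq:obs} and \eqref{eq:OU} give
\[w''\leqslant3D_s-\delta H_{k+1}\leqslant3M(\eta^2d_k+d_{k+1})-\delta H_{k+1}.\]
We integrate against the weight $1-\gamma s$, which decreases from $1$ to $\eta$. By integration by parts, \eqref{eq:flight} and \eqref{eq:C},
\[\int_{(0,t)}(1-\gamma s)\,w''(\dd s)=\eta w'(t^-)-w'(0^+)+\gamma\big(w(t)-w(0)\big)\geqslant\mathcal L(\nu_{k+1})-\mathcal L(\nu_k).\]
The integral of the weight lies in $[t/2,t]$. Thus
\begin{equation}\label{eq:step}
\tfrac12\delta t\,H_{k+1}\leqslant\mathcal L(\nu_k)-\mathcal L(\nu_{k+1})+3Mt(\eta^2d_k+d_{k+1}).
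\end{equation}
By \eqref{eq:C}, $-\sqrt\tau H_k\leqslant\mathcal L(\nu_k)\leqslant(\sqrt\tau+\gamma\tau)H_k$. Sum \eqref{eq:step} over $k$, and use \eqref{eq:diss} and $2\sqrt\tau\leqslant\gamma\tau+1/\gamma$:
\[t\sum_{k\geqslant1}H_k\leqslant\frac2\delta\Big(2\gamma\tau+\frac{1+3M}\gamma\Big)H_0\leqslant t_*H_0.\]
The last step uses $2/\delta\leqslant4(m+K)/m$ and $M\geqslant1$.

Since $H_k$ is nonincreasing, $H_n\leqslant t_*H_0/(nt)$. Let $n_0=\lceil et_*/t\rceil$. As $t_*\geqslant16t$, we have $n_0\leqslant3t_*/t$. Every block of $n_0$ steps divides the entropy by at least $e$, so $H_n\leqslant e^{1-n/n_0}H_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
Take $\nu=\rho\otimes\Ga$ and $\tau=t^2/20$. Then $H=\Ent(\rho|\rho_*)$, $D_0=0$ and $D_t=H-\Ent(\rho P|\rho_*)$. Integrate $w''\leqslant3D_s-Y_s$ against $\chi(s)=\sin^2(\pi s/t)$. By \eqref{eq:wprime} and $|\chi'|\leqslant2\pi\sqrt\chi/t$, we have $|\chi'w'|\leqslant4\sqrt{\chi YD}\leqslant\frac12\chi Y+8D$. Hence
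\[\int_0^t\chi Y\leqslant22\int_0^tD_s\,\dd s\leqslant22MtD_t.\]
To conclude, note that $\int_0^t\chi=t/2$, and that $Y_s\geqslant mt^2H/(20+mt^2)$ by \eqref{eq:gap}.
\end{proof}

\subsection{Short integration times}\label{sec:short}

In this section and the next, $t=1$ and $h=\dd\nu/\dd\mu$. It suffices to prove \eqref{eq:obs} when $h$ lies between two positive constants. Indeed, the normalized truncations of $h$ are dominated by a multiple of $1+h$, so $H$ and each $E_s$ converge by dominated convergence.

By Lemma~\ref{lem:Jacobi}(a), a trajectory is determined by its endpoints $(x,y)=(x_0,x_1)$. We use these as coordinates on phase space. We write
\[f_s(x')=\int h\big(\Phi_{-s}(x',v)\big)\,\Ga(\dd v)\]
for the density of $\rho_s$ with respect to $\rho_*$.

The idea is to compare the two sides of \eqref{eq:obs} along an auxiliary heat flow, as in the semigroup proofs of Brascamp--Lieb inequalities \cite{CLL}. The matrix $A-\alpha B$ corresponds to the velocity shift used in the coupling of \cite{BEZ}.

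\begin{proof}[Proof of Theorem~\ref{thm:obs}(i)]
Here $C$ denotes universal constants. For $s\in[0,1]$, the change of coordinates between $(x,y)$ and $(x_s,v_s)$ is bi-Lipschitz with a universal constant, by Lemma~\ref{lem:Jacobi}(a). Let $\partial_x,\partial_y$ be the partial gradients in the coordinates $(x,y)$, and set
\[\mathcal Q(f,g)=\int(\partial_xf\cdot\partial_xg+\partial_yf\cdot\partial_yg)\,\dd\mu.\]
This is a conservative Dirichlet form on $L^2(\mu)$ with domain $H^1(\mu)$. We let $h$ evolve under its semigroup, with time parameter $r\geqslant0$. It remains a probability density between the same two constants. For $r>0$, it belongs to $H^1(\mu)$ and is differentiable in $r$ in $L^2(\mu)$.

All quantities below depend on $r$, and $\|\cdot\|$ is the norm of $L^2(\nu)$ for the current law $\nu=h\mu$. Set
\[p=\partial_x\ln h,\qquad q=\partial_y\ln h,\qquad I=\|p\|^2+\|q\|^2.\]
Differentiating the formula for $f_s$ gives
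\begin{equation}\label{eq:score}
\na\ln f_s(x_s)=\E_\nu\big[\na_{x_s}\ln h\,\big|\,x_s\big],
\end{equation}
where $\na_{x_s}$ is taken at fixed $v_s$. In particular $\ln f_s(x_s)\in H^1(\mu)$, and
\[\frac{\dd H}{\dd r}=-I,\qquad\frac{\dd E_s}{\dd r}=-\mathcal Q\big(\ln f_s(x_s),h\big).\]
By \eqref{eq:score} and the Cauchy--Schwarz inequality, the second derivative is at most $CI$ in absolute value. Combining this with the Gaussian log-Sobolev inequality in $v_s$, we get
\begin{equation}\label{eq:Ds}
\Big|\frac{\dd D_s}{\dd r}\Big|\leqslant CI,\qquad D_s\leqslant CI.
\end{equation}

At the endpoints we need a sharper estimate. The chain rule gives $\na_{x_0}\ln h=p+A^Tq$ and $\na_{v_0}\ln h=B^Tq$. A Gaussian integration by parts shows that $\E_\nu[B^Tq\,|\,x]=u(x)$, the mean velocity. Hence \eqref{eq:score} becomes
\[\na\ln f_0(x)=\E_\nu\big[p+(A-\alpha B)^Tq\,\big|\,x\big]+\alpha u(x).\]
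Let $\kappa=0.02$. By Lemma~\ref{lem:Jacobi}(b) and \eqref{eq:moments},
\[-\frac{\dd E_0}{\dd r}=\int\na\ln f_0(x)\cdot p\;\dd\nu\leqslant\|p\|\Big(\|p\|+(1-\kappa)\|q\|+\sqrt{2D_0}\Big).\]
The time reversal $z\mapsto(x_1,-v_1)$ preserves $\mu$ and exchanges $x$ and $y$. So the same bound holds for $E_1$, with $p,q$ exchanged and $D_1$ in place of $D_0$. For $S=D_0+D_1=2H-E_0-E_1$, we obtain
\[\frac{\dd S}{\dd r}\leqslant-\kappa I+\sqrt{2IS}\leqslant-\frac\kappa2I+\frac S\kappa\,.\]
It follows that $\int_0^\infty e^{-r/\kappa}I\,\dd r\leqslant(2/\kappa)\,S|_{r=0}$. Finally, by \eqref{eq:Ds},
\[D_s|_{r=0}=\int_0^\infty e^{-r/\kappa}\Big(\frac{D_s}\kappa-\frac{\dd D_s}{\dd r}\Big)\dd r\leqslant\frac C\kappa\int_0^\infty e^{-r/\kappa}I\,\dd r\leqslant\frac{2C}{\kappa^2}\,S|_{r=0}.\qedhere\]
\end{proof}

\subsection{Up to the first resonance}\label{sec:long}

Let $v(x,y)$ be the initial velocity of the trajectory from $x$ to $y$. In the coordinates $(x,y)$, we have $\mu=\rho_*(\dd x)p_x(\dd y)$ with
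\[p_x(y)=(2\pi)^{-d/2}e^{-|v(x,y)|^2/2}\,|\det B|^{-1}.\]
We first show that it is enough to find a comparable kernel satisfying a Harnack-type inequality. The argument combines the log-Harnack method of \cite{RW}, also used in \cite[Theorem 2]{M}, with the perturbation principle of Holley and Stroock \cite{HS}.

\begin{proposition}\label{prop:Harnack}
Let $\tilde p$ be a Markov kernel with $\Lambda^{-1}\leqslant\tilde p_x(y)/p_x(y)\leqslant\Lambda$. Suppose that there are $C_1\geqslant1$ and $C_2\geqslant10$ such that, for all $x,x'$ and all laws $\lambda$ on $\R^d$,
\begin{equation}\label{eq:Harnack}
\Ent(\lambda|\tilde p_{x'})\leqslant C_1\Ent(\lambda|\tilde p_x)+C_2|x-x'|^2.
\end{equation}
Then $M\leqslant C\Lambda^3C_1C_2$, with a universal $C$.
\end{proposition}

\begin{proof}
Let $\phi(a,b)=a\ln(a/b)-a+b\geqslant0$. For $h$ between two positive constants, not necessarily normalized, set
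\[D_s(h)=\inf_{g>0}\int\phi\big(h,g(x_s)\big)\,\dd\mu.\]
The infimum is attained at $g=f_s$. This functional is $1$-homogeneous, and it equals $D(\nu\H_s)$ when $h=\dd\nu/\dd\mu$. Define $\tilde D_0$ and $\tilde D_1$ in the same way, with $\tilde\mu=\rho_*(\dd x)\tilde p_x(\dd y)$ in place of $\mu$. Then $\tilde D_i(h)\leqslant\Lambda D_i(h)$ for $i=0,1$.

Write $f=f_0$ and $\tilde f(x)=\int h(x,y)\tilde p_x(\dd y)$, so that $\Lambda^{-1}\leqslant\tilde f/f\leqslant\Lambda$. By homogeneity, we may assume that $\rho:=\tilde f\rho_*$ is a probability measure. Set $S=D_0(h)+D_1(h)$.

\emph{Step 1: the gap of $\rho$.} Write $h\tilde\mu=\rho(\dd x)\lambda_x(\dd y)$, and let $\tilde E_1$ be the entropy of its second marginal relative to that of $\tilde\mu$. Given $\sigma$, let $(X,X')$ be an optimal coupling of $\rho$ and $\sigma$. Conditionally on $(X,X')$, draw $Y\sim\lambda_X$. Data processing, convexity of the entropy and \eqref{eq:Harnack} give
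\begin{align*}
\tilde E_1\leqslant\Ent\big(\mathrm{Law}(X',Y)\,\big|\,\tilde\mu\big)&\leqslant\Ent(\sigma|\rho_*)+\E\,\Ent(\lambda_X|\tilde p_{X'})\\
&\leqslant\Ent(\sigma|\rho_*)+C_1\tilde D_0(h)+C_2\W^2(\rho,\sigma).
\end{align*}
The chain rule gives $\Ent(\rho|\rho_*)+\tilde D_0(h)=\tilde E_1+\tilde D_1(h)$. Minimizing over $\sigma$, we find $G_{\tau'}(\rho)\leqslant C_1\Lambda S$ for $\tau'=1/(2C_2)$. By \eqref{eq:scales},
\[G_{1/20}(\rho)\leqslant C_1C_2\Lambda S.\]

\emph{Step 2: a nearby density.} Let $h'=h\tilde f/f$. The law $h'\mu$ has position marginal $\rho$, and
\[D_0(h')=\int(\tilde f/f)\,\phi(h,f)\,\dd\mu\leqslant\Lambda S.\]
So \eqref{eq:Gronwall} gives $D_s(h')\leqslant e^7\Lambda(1+C_1C_2)S$ for $s\in[0,1]$. Moreover, by homogeneity of $\phi$ and Jensen's inequality,
\[\int\phi(h,h')\,\dd\mu=\int\phi(f,\tilde f)\,\dd\rho_*\leqslant\int\phi(h,\tilde f)\,\dd\mu\leqslant\Lambda\tilde D_0(h)\leqslant\Lambda^2S.\]

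\emph{Step 3: return to $h$.} We claim that, if $a\leqslant\Lambda a'$, then for all $b>0$,
\begin{equation}\label{eq:triangle}
\phi(a,b)\leqslant4\Lambda\big(\phi(a,a')+\phi(a',b)\big).
\end{equation}
By homogeneity, take $a'=1$, $a=1+\varepsilon$ and $b=e^{-r}$. Then $|\varepsilon|\leqslant\Lambda$, and
\[\phi(a,b)=\phi(a,1)+\phi(1,b)+\varepsilon r,\qquad\phi(a,1)\geqslant\frac{\varepsilon^2}{2\Lambda},\qquad\phi(1,b)\geqslant\frac{\min(r^2,|r|)}3.\]
Bounding $\varepsilon r$ by $(\varepsilon^2+r^2)/2$ if $|r|\leqslant1$, and by $\Lambda|r|$ otherwise, proves \eqref{eq:triangle}. Consequently
\[D_s(h)\leqslant4\Lambda\Big(\int\phi(h,h')\,\dd\mu+D_s(h')\Big),\]
and Step 2 concludes the proof.
\end{proof}

In the next two proofs, $C$ denotes constants depending only on $\ell$. We fix $x,x'$ and set $r=|x-x'|$. Since $\partial v/\partial x=-B^{-1}A$, Lemma~\ref{lem:Jacobi}(a) gives
\begin{equation}\label{eq:vLip}
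|v(x',y)-v(x,y)|\leqslant Cr\qquad\text{for all }y.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:obs}(ii)]
We check \eqref{eq:Harnack} for $\tilde p=p$, using the one-shot coupling of \cite{BE}. Assume $\Ent(\lambda|p_x)<\infty$, and let $\bar\lambda=v(x,\cdot)_\#\lambda$. Let $\Theta=\mathrm{id}+\beta$ be the diffeomorphism sending $v(x,y)$ to $v(x',y)$. Then
\[\Ent(\lambda|p_x)=\Ent(\bar\lambda|\Ga),\qquad\Ent(\lambda|p_{x'})=\Ent(\Theta_\#\bar\lambda|\Ga).\]
The Jacobian of $\Theta$ is $B(x',\Theta(v))^{-1}B(x,v)$. By Lemma~\ref{lem:Jacobi} and \eqref{eq:vLip},
\[|\beta|\leqslant Cr,\qquad|\na\Theta|+|(\na\Theta)^{-1}|\leqslant C,\qquad\|\na\beta\|_F\leqslant CL_Hr.\]
Choose $\varepsilon\in(0,1]$, depending only on $\ell$, with $\varepsilon|\na\beta|\leqslant1/2$. Then $\mathrm{id}-\varepsilon\beta$ is also a diffeomorphism. For $b\in\{\beta,-\varepsilon\beta\}$, a change of variables gives
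\[\Ent\big((\mathrm{id}+b)_\#\bar\lambda\,\big|\,\Ga\big)=\Ent(\bar\lambda|\Ga)+\int R_b\,\dd\bar\lambda,\qquad R_b=v\cdot b+\tfrac12|b|^2-\ln|\det(I+\na b)|.\]
In particular, $\int R_{-\varepsilon\beta}\,\dd\bar\lambda\geqslant-\Ent(\bar\lambda|\Ga)$.

The terms linear in $\beta$ cancel in $R_\beta+\varepsilon^{-1}R_{-\varepsilon\beta}$. More precisely, let $\zeta_i$ be the complex eigenvalues of $\na\beta$, and let $\psi(\zeta)=\operatorname{Re}\zeta-\ln|1+\zeta|$. Then
\[R_\beta+\varepsilon^{-1}R_{-\varepsilon\beta}=\frac{1+\varepsilon}2|\beta|^2+\sum_i\big(\psi(\zeta_i)+\varepsilon^{-1}\psi(-\varepsilon\zeta_i)\big).\]
We have $|\zeta_i|\leqslant C$, $|1+\zeta_i|\geqslant1/C$ and $|\varepsilon\zeta_i|\leqslant1/2$. So the sum is at most $C\sum_i|\zeta_i|^2\leqslant C\|\na\beta\|_F^2$, by Schur's inequality. Therefore
\[\Ent(\lambda|p_{x'})\leqslant(1+\varepsilon^{-1})\Ent(\lambda|p_x)+C(1+L_H^2)r^2.\]
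Apply Proposition~\ref{prop:Harnack} with $\Lambda=1$, and undo the rescaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obs}(iii)]
The only irregular factor of $p_x$ is the determinant, so we discard it. Let $\tilde p_x(y)=Z(x)^{-1}e^{-|v(x,y)|^2/2}$, where $Z(x)$ is the normalizing constant. Since $C^{-d}\leqslant|\det B|\leqslant C^d$, we may take $\Lambda=C^{2d}$.

Write $\Psi(y)=\frac12\big(|v(x',y)|^2-|v(x,y)|^2\big)$. By \eqref{eq:vLip}, $\Psi=\Psi_1+\Psi_2$ with $|\Psi_1|\leqslant Cr|v(x,y)|$ and $0\leqslant\Psi_2\leqslant Cr^2$. The variational formula for the entropy and the arithmetic-geometric mean inequality give
\begin{align*}
\Ent(\lambda|\tilde p_{x'})&=\Ent(\lambda|\tilde p_x)+\int\Psi\,\dd\lambda+\ln\int e^{-\Psi}\dd\tilde p_x\\
&\leqslant2\,\Ent(\lambda|\tilde p_x)+Cr^2+\ln\Big(\int e^{\Psi_1}\dd\tilde p_x\int e^{-\Psi_1}\dd\tilde p_x\Big)\\
&\leqslant2\,\Ent(\lambda|\tilde p_x)+Cr^2+2\ln\int\cosh\Psi_1\,\dd\tilde p_x.
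\end{align*}
For $\xi\sim\Ga$, convexity of $u\mapsto\cosh(a\sqrt u)$ gives $\E\cosh(a|\xi|)\leqslant\E\cosh(a\sqrt d\,\xi_1)=e^{a^2d/2}$. Under $p_x$, the vector $v(x,y)$ has law $\Ga$, and $\tilde p_x\leqslant\Lambda p_x$. Hence
\[\int\cosh\Psi_1\,\dd\tilde p_x\leqslant1+\Lambda\big(e^{Cdr^2}-1\big)\leqslant e^{C\Lambda dr^2}.\]
Thus \eqref{eq:Harnack} holds with $C_1=2$ and $C_2=C\Lambda d$. Proposition~\ref{prop:Harnack} gives $M\leqslant Cd\Lambda^4\leqslant C_\ell^{\,d}$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Gaussian targets}

We prove Proposition~\ref{prop:lower}(a). Let $U=mx^2/2$, and use the coordinates $(\sqrt m\,x,v)$. The translate of $\mu$ by $z$ has entropy $|z|^2/2$. One step sends it to the translate by $Nz$, where $N$ is $\mathrm{diag}(1,\eta)$ followed by a rotation of angle $t\sqrt m$. The eigenvalues of $N$ can be labelled so that $|\zeta_1|\geqslant\sqrt\eta\geqslant|\zeta_2|$, and they satisfy
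\[(1-\zeta_1)(1-\zeta_2)=(1+\eta)\big(1-\cos(t\sqrt m)\big)\leqslant mt^2.\]
Therefore
\[1-|\zeta_1|^2\leqslant\min\Big(1-\eta,\frac{2mt^2}{1-\sqrt\eta}\Big)\leqslant t\min\Big(\gamma,\frac{4m}\gamma\Big)\leqslant\frac{5tm\gamma}{m+\gamma^2}\,.\]
If $nt=t_{\rm rel}$, then $|\zeta_1|^{2n}\leqslant|N^n|^2\leqslant1/10$, so $n(1-|\zeta_1|^2)\geqslant9/10$. This gives the lower bound. If $t\sqrt m=\pi$, then $-1$ is an eigenvalue of $N$, and $t_{\rm rel}=\infty$.

\subsection{A double well}

We prove Proposition~\ref{prop:lower}(b). Let $g$ be the standard Gaussian density on $\R$. For $a\geqslant2$, set $\rho_*(x)=\frac12g(x-a)+\frac12g(x+a)$. Then $U''=1-a^2/\cosh^2(ax)$, so we may take $K=a^2$.

For an even density, the criterion of Bobkov and G\"otze \cite{BG} states that the best value of $1/m$ is, up to universal factors,
\[\sup_{x>0}\ \bar F(x)\ln\frac1{\bar F(x)}\int_0^x\frac{\dd y}{\rho_*(y)},\qquad\bar F(x)=\rho_*([x,\infty)).\]
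We have $\rho_*(y)\geqslant g(y-a)/2$ and $\bar F(x)\leqslant\int_{x-a}^\infty g$. The part $y\leqslant a$ of the integral thus contributes at most $C/(ag(a))$. The part $y\geqslant a$ contributes at most a constant, by the same criterion for $g$. So LSI$(m)$ holds with $m=c_0\,ag(a)$, for a universal $c_0>0$. As $a$ varies, $K/m$ takes all large values, and a dilation gives any pair $(m,K)$ with such a ratio.

Start the chain from $\mu$, and let $X_n$ be its position. During each flight, the state has law $\mu$ and the position moves at speed $|v|$. Hence, for a Lipschitz function $\chi$,
\[\E|\chi(X_n)-\chi(X_0)|\leqslant nt\int|\chi'|\,\dd\rho_*.\]
Letting $\chi$ tend to $\mathbf 1_{\{x>0\}}$ gives $\mathbb P(X_0X_n<0)\leqslant nt\,g(a)$.

Now take $\nu=2\,\mathbf 1_{\{x>0\}}\mu$, whose entropy is $\ln2$. If $nt\leqslant1/(8g(a))$, then $\nu\P^n(x<0)\leqslant1/4$. By Pinsker's inequality, $\Ent(\nu\P^n|\mu)\geqslant1/8>(\ln2)/10$. Thus $t_{\rm rel}\geqslant1/(8g(a))=c_0\sqrt K/(8m)$.

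\subsection{The Langevin limit}

Let $(P_s)_{s\geqslant0}$ be the semigroup of
\[\dd X_s=V_s\,\dd s,\qquad\dd V_s=-\na U(X_s)\,\dd s-\gamma V_s\,\dd s+\sqrt{2\gamma}\,\dd W_s,\]
where $W$ is a Brownian motion. Assume that $U$ is $\mathcal C^2$ with bounded Hessian, that $\na^2U\geqslant-K$, and that LSI$(m)$ holds. As $t\to0$ with $\eta=1-\gamma t$, the law $\nu\P^{\lfloor s/t\rfloor}$ converges weakly to $\nu P_s$. Theorem~\ref{thm:decay}, Theorem~\ref{thm:obs}(i) and the lower semicontinuity of the entropy give
\[\Ent(\nu P_s|\mu)\leqslant3\exp\Big(-\frac{m\gamma\,s}{24\gamma^2+48C_0(m+K)}\Big)\Ent(\nu|\mu).\]
The upper bound on the Hessian does not enter this estimate. For $K=0$, it recovers the order of the rate in \cite{Lu}. For $K>0$, it is an entropic counterpart of the $L^2$ bound of \cite{CLW}, with no smallness condition on $K$.

\end{document}
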